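\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Theta lifts of the discrete spectrum]{Local-global non-vanishing of theta lifts\\ for the discrete spectrum of orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

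\begin{abstract}
Takeda's local-global theorem for theta lifts from $\OO(X)$ to $\Sp(n)$, and the later criteria of Yamana and of Gan, Qiu and Takeda, concern cuspidal representations. We remove the cuspidality assumption. For every irreducible square-integrable automorphic representation of an even orthogonal group over a number field, we define theta lifts to all $\Sp(n)$ and prove a Rallis inner product formula. We then show that the global first occurrence is the maximum of the local first occurrences and of an integer determined by the zeros and poles of the standard $L$-function.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a quadratic space of even dimension $m$ over a number field $F$, other than the hyperbolic plane, and let $\sigma\cong\otimes\sigma_v$ be an irreducible automorphic representation of $\OO(X,\A)$. We want to know for which $n$ the theta lift $\Theta_n(\sigma)$ to the symplectic group $\Sp(n,\A)$ of rank $n$ is non-zero. Building on work of Roberts \cite{Ro}, Takeda \cite[Theorem 1.1]{T1} proved that $\Theta_{m/2}(\sigma)\neq0$ if $\sigma$ is cuspidal and tempered at the bad finite places, its local lifts are non-zero, and $L^S(s,\sigma)$ has no zero in $\{1,\dots,\frac m2\}$. He weakened the temperedness assumption in \cite{T2}.

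Following \cite{KR, Mo, GJS, GT}, the cuspidal case was settled by Yamana \cite{Y} and by Gan, Qiu and Takeda \cite{GQT}. If $\sigma$ is cuspidal and $\Theta_{n-1}(\sigma)=0$, then $\Theta_n(\sigma)\ne0$ exactly when the local lifts are non-zero and the complete standard $L$-function $L(s,\sigma)$ has a pole at $\frac m2-n$ (for $n<\frac m2$), or is finite and non-zero at $n+1-\frac m2$ (for $n\geq\frac m2$).

In this paper $\sigma$ is \emph{any} irreducible subrepresentation of the space of square-integrable automorphic forms. The theta integral may then diverge, so we first say what $\Theta_n(\sigma)$ means. Call $t=n+1-\frac m2$ the \emph{level}. If the character $|\cdot|^t$ does not occur in the cuspidal support of $\sigma$, we will see that the theta integral has a canonical invariant regularization $\theta_n(\phi,f)$, and $\Theta_n(\sigma)$ is the span of these forms. For the remaining $n$, all of which satisfy $|t|<\frac m2$, we define $\Theta_n(\sigma)$ as the image of $\Theta_{n+1}(\sigma)$ under the Siegel operator. With this definition the tower property holds for all $n$ (Proposition \ref{P:tower}). For cuspidal $\sigma$ one gets the usual lifts.

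Let $n(\sigma_v)$ be the smallest $n$ for which the local lift of $\sigma_v$ to $\Sp(n,F_v)$ is non-zero. Let $\kappa$ be the largest element of $\{1,\dots,\frac m2\}$ at which $L(s,\sigma)$ has a zero or a pole, and put
\[
n_L(\sigma)=\begin{cases}
\frac m2+\kappa&\text{if $\kappa$ is a zero},\\
\frac m2-\kappa&\text{if $\kappa$ is a pole},\\
\frac m2&\text{if there is no such $\kappa$}.
\end{cases}
\]
Our main result is

\begin{thm}\label{T:main}
Let $\sigma$ be an irreducible square-integrable automorphic representation of $\OO(X,\A)$, and let $n\geq0$. Then $\Theta_n(\sigma)\neq0$ if and only if
\[
n\geq n_L(\sigma)\qquad\text{and}\qquad n\geq n(\sigma_v)\ \text{ for all places $v$}.
\]
The first non-zero lift is square-integrable, and is spanned by regularized theta integrals.
\end{thm}

Taking $n=\frac m2$ gives Takeda's theorem with neither cuspidality nor temperedness, and also the exact form of its hypothesis on the $L$-function.

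\begin{thm}\label{T:equal}
For $\sigma$ as above, $\Theta_{m/2}(\sigma)\neq0$ if and only if
\begin{enumerate}
\item the local lift of $\sigma_v$ to $\Sp(\frac m2,F_v)$ is non-zero for all $v$, and
\item the last point of $\{1,\dots,\frac m2\}$ at which $L(s,\sigma)$ is zero or infinite, if there is one, is a pole.
\end{enumerate}
Condition (2) holds if some incomplete $L$-function $L^S(s,\sigma)$ has no zero in $\{1,\dots,\frac m2\}$.
\end{thm}

Square-integrability cannot be dropped from these criteria; see Section \ref{S:remark}. They rest on the following extension of the Rallis inner product formula. In it $b$ is an integer with $0\le b<\frac m2$ that depends only on the cuspidal support of $\sigma$ (Section \ref{S:support}), and $Z(s)$ is the doubling zeta integral \eqref{E:Z} of $\phi_1\otimes\overline{\phi}_2,f_1,f_2$, which represents $L(s+\frac12,\sigma)$.

\begin{thm}\label{T:inner}
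Let $b<t\le\frac m2$, and put $n=\frac m2+t-1$, $n'=\frac m2-t$ and $s_0=t-\frac12$. There are non-zero constants $c,c'$ such that the following hold for all $\phi_1,\phi_2$ in the Weil representation $\omega_n$ and all $f_1,f_2\in\sigma$.
\begin{enumerate}
\item The space $\Theta_{n'}(\sigma)$ is square-integrable, and
\[
\int_{K_n}\la\theta_{n'}(I(k\phi_1),f_1),\theta_{n'}(I(k\phi_2),f_2)\ra\,dk=c'\Res_{s=s_0}Z(s).
\]
Here $K_n$ is the standard maximal compact subgroup of $\Sp(n,\A)$, and $I\phi=\phi(0,\cdot)\in\omega_{n'}$.
\item If $\Theta_{n'}(\sigma)=0$, then $\Theta_n(\sigma)$ is square-integrable, $Z(s)$ is holomorphic at $s_0$, and
\[
\la\theta_n(\phi_1,f_1),\theta_n(\phi_2,f_2)\ra=c\,Z(s_0).
\]
\end{enumerate}
\end{thm}

For cuspidal $\sigma$ these theorems are close to a reformulation of \cite{Y, GQT}; what is new is the residual spectrum. We use the Siegel--Weil identities and the local results of those papers. Regularizing a theta integral by an operator that kills the growing terms of the kernel is an idea of Kudla and Rallis \cite{KR}, who treated the trivial representation. The usual Hecke operator at a place $v$ serves this purpose only when $q_v^t$ is not an eigenvalue of the Satake parameter of $\sigma_v$. To avoid any such hypothesis we mix Hecke operators with archimedean multipliers, a device taken from \cite{BLZZ}, where it is traced to \cite{LV}. The main step is then an estimate for the modified theta kernel in both variables at once. Arthur's classification for symplectic groups is used once, in Lemma \ref{L:gap}.

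Section \ref{S:notation} fixes notation and recalls some facts on growth and on cuspidal supports. In Section \ref{S:lift} we construct the lifts and study their constant terms. Theorem \ref{T:inner} is proved in Section \ref{S:inner}, and Theorems \ref{T:main} and \ref{T:equal} in Section \ref{S:proof}.

\section{Notations and Preliminaries}\label{S:notation}

We write $G=\OO(X)$, $G^0=\SO(X)$ and $H_n=\Sp(W)$ with $\dim W=2n$. The discriminant character of $X$ is $\chi_X$. We put $[G]=G(F)\backslash G(\A)$, and $\la\,,\ra$ is the Petersson product, linear in the first variable. The Weil representation $\omega_n$ is realized on Schwartz functions on $X(\A)^n$, and
\[
\theta_\phi(g,h)=\sum_{z\in X(F)^n}\omega_n(g,h)\phi(z).
\]
The level of the pair $(X,W)$ is $\frac12(\dim W-\dim X)+1$. Functions on adelic groups and vectors of $\omega_n$ are assumed finite under fixed maximal compact subgroups. If $K$ is that of $G(\A)$, then $G(\A)=G^0(\A)K$, so estimates on $G$ reduce to estimates on $G^0$. The local lift of $\sigma_v$ is non-zero for every $n\geq n(\sigma_v)$. The local factors of $L(s,\sigma)$ are those of \cite{LR}, and they have no zeros.

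We regard Satake parameters as conjugacy classes in general linear groups, through the standard representation. The family of Satake parameters of $\sigma$, up to finitely many places, is denoted by $c(\sigma)$. By \cite{JS}, the families attached to the cuspidal representations of general linear groups are linearly independent with respect to direct sum.

For a parabolic subgroup $P=MN$ of a connected group $\mathcal G$, we put $[\mathcal G]_P=M(F)N(\A)\backslash\mathcal G(\A)$. The space of functions of uniform moderate growth on it is $\cT([\mathcal G]_P)$, and $\cF_P$ is the constant term of $\cF$. A factor $\GL(1)$ of $M$ acts on a function \emph{with exponent $u$} if it acts on the left by $\delta_P^{1/2}|\cdot|^u$.

\subsection{Growth along rays}

Let $\mathcal G$ be $G^0$, $H_n$ or $G^0\times H_n$. Let $\mathfrak a^+$ be its closed positive chamber and $\rho$ the half sum of the positive roots. For $G^0$, a point $x\in\mathfrak a^+$ defines a grading $X=\bigoplus_{u\in\R}X_u$. The element $e^x$ acts on $X_u$ by the positive archimedean idele of norm $e^u$, and $P_x$ is the stabilizer of the subspaces $X_{>u}$, $u\geq0$. We write $|x|$ for the largest weight of $x$. The same notation is used for $H_n$, whose chamber has points $y$, and for the product.

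For a continuous positively homogeneous function $\beta$ on $\mathfrak a^+$, we write $\cF\prec\beta$ if
\[
|\cF(e^xg)|\ll_\epsilon e^{\rho(x)+\beta(x)+\epsilon|x|}\qquad(x\in\mathfrak a^+)
\]
for every $\epsilon>0$, locally uniformly in $g$. We call $\cF$ \emph{tame} if $\cF\prec0$. If $\cF\prec\beta$, $\cF'\prec\beta'$ and $\beta+\beta'<0$ away from $0$, then $\la\cF,\cF'\ra$ converges absolutely by reduction theory. An automorphic form is square-integrable if and only if it is $\prec-\delta|x|$ for some $\delta>0$. Equivalently, its normalized exponents along every maximal parabolic subgroup have negative real part \cite[I.4.1, I.4.11]{MW}.

For $\cF\in\cT([\mathcal G])$ and $\cF^x\in\cT([\mathcal G]_{P_x})$, we write $\cF\sim_x\cF^x$ if for every $A$ there is an $N$ such that
\[
|(\cF-\cF^x)(e^{rx}g)|\ll e^{-Ar}\|g\|^N\qquad(r\geq0,\ g\in\mathcal G(\A)),
\]
and the same holds for each right derivative. One always has $\cF\sim_x\cF_{P_x}$. Indeed, when $\log\|g\|$ is at most a small multiple of $r$ this is the approximation by the constant term \cite[I.2.10]{MW}, and otherwise it is trivial for large $N$. This applies equally to a larger group containing $\mathcal G$. The relation $\sim_x$ is preserved by restriction to $\mathcal G$, by products, and by right convolution with compactly supported measures.

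\begin{lemma}\label{L:ray}
Suppose that for each $x\neq0$ in $\mathfrak a^+$ we have $\cF\sim_x\cF^x$, where either $\cF^x=0$ or $\cF^x(e^{rx}g)=e^{r(\rho(x)+\alpha)}\cF^x(g)$ with $\Re\alpha\leq\beta(x)$. Then $\cF\prec\beta$. If every $\cF^x$ is zero, then $\cF$ is rapidly decreasing.
\end{lemma}
\begin{proof}
For each unit vector $x$ we have $|\cF(e^{rx}g)|\ll e^{r(\rho(x)+\beta(x))}\|g\|^{N}$ with $N$ depending on $x$. Writing $e^{rx'}=e^{rx}e^{r(x'-x)}$ gives the required bound, for a given $\epsilon$, for all $x'$ in a neighbourhood of $x$. The set of unit vectors is compact.
\end{proof}

The proof uses no derivatives. It is uniform for families, such as Eisenstein series with the parameter in a compact set free of poles.

\subsection{The cuspidal support}\label{S:support}

A cuspidal datum of $G^0$ consists of a parabolic subgroup with Levi factor $\GL(a_1)\times\dots\times\GL(a_l)\times\SO(X')$, where $X'$ is not a hyperbolic plane, and a cuspidal representation $\tau_1\otimes\dots\otimes\tau_l\otimes\sigma'$ of that factor. The central characters of the $\tau_i$ are taken trivial on $\R_{>0}$. Let $\fX$ be the set of data which are $G(F)$-conjugate to one occurring in a constant term of some $f|_{G^0(\A)}$, $f\in\sigma$. It is finite up to conjugacy, since $\sigma$ is generated by one vector.

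By \cite[Theorem 2.9.4.1]{BCZ}, the orthogonal projection onto the $\fX$-part of $L^2([G^0]_P)$ preserves the Schwartz space and extends to a continuous projection $p$ of $\cT([G^0]_P)$. It commutes with right translations, with left translations by the split centre of $M$, and with constant terms. One has $p\cF=0$ if and only if the constant terms of $\cF$ have no cuspidal component of a type in $\fX$. Applying $p$ on each coset of $G^0(\A)$ defines it on $\cT([G])$, and $pf=f$ for $f\in\sigma$. We need two consequences.

\begin{lemma}\label{L:p}
\begin{enumerate}
\item If $\cF\sim_x\cF^x$, then $p\cF\sim_xp\cF^x$. The same holds on $G^0\times H_n$, with $p$ acting in the first variable.
\item Let $\cF\in\cT([G^0]_P)$ with $p\cF=0$. Suppose that $\mathcal E(g)=\sum_{\gamma\in P(F)\backslash G^0(F)}\cF(\gamma g)$ lies in $\cT([G^0])$ and that $\sum_\gamma|\cF(\gamma g)|$ has moderate growth. Then $p\mathcal E=0$.
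\end{enumerate}
\end{lemma}
\begin{proof}
(1). The relation says that for each $A$ the functions $e^{Ar}(\cF_{P_x}-\cF^x)(e^{rx}\,\cdot)$, $r\geq0$, form a bounded family. This is preserved by $p$.

(2). Let $\varphi=p\varphi$ be a Schwartz function. By unfolding, $\la\mathcal E,\varphi\ra=\la\cF,\varphi_P\ra$. This is a limit of products $\la\cF,\kappa'\varphi_P\ra$, where $\kappa'$ is a smooth cut-off function on $M(\A)/M(\A)^1$. Each $\kappa'\varphi_P$ is a Schwartz function fixed by $p$, so these products vanish.
\end{proof}

For each datum in $\fX$ there is a $\lambda\in\C^l$ such that
\begin{equation}\label{E:support}
c(\sigma)=c(\sigma')\oplus\bigoplus_i\bigl(c(\tau_i|\cdot|^{\lambda_i})\oplus c(\tau_i^\vee|\cdot|^{-\lambda_i})\bigr).
\end{equation}
This equation determines the multiset of the $\tau_i|\cdot|^{\lambda_i}$ and their duals. An integer $u$ is called \emph{exceptional} if $|\cdot|^u$ belongs to this multiset for some datum in $\fX$. Since $\sigma$ is unitary, the eigenvalues of its Satake parameter at $v$ have absolute value at most $q_v^{m/2-1}$. So exceptional integers satisfy $|u|<\frac m2$.

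We define $b$ to be the smallest integer $\geq0$ such that no exceptional integer exceeds $b$, and such that every $\sigma'$ occurring in $\fX$ is orthogonal to all theta functions for $X'$ of level $<-b$. All levels for $X'$ are at least $1-\frac m2$, so $b<\frac m2$.

\section{Theta lifting for the discrete spectrum}\label{S:lift}

In this section we define a regularized pairing with $\sigma$, show that it applies to the theta kernel, and prove the basic properties of the resulting lifts.

\subsection{A regularized pairing}

Let $\mathfrak h$ be the real span of the cocharacters of a maximal torus of the complexification of $G^0(F_\infty)$. Let $\mathsf W$ be the Weyl group of the corresponding full orthogonal group. Take $\gamma\in C_c^\infty(\mathfrak h)^{\mathsf W}$, with Laplace transform $\hat\gamma$, and a finite set of $K$-types. Then there is a unique function in $C_c^\infty(G^0(F_\infty))$ which acts on every irreducible representation of infinitesimal character $\Lambda$ as $\hat\gamma(\Lambda)$ times the projection onto these types. This is a consequence of Arthur's Paley--Wiener theorem; see \cite{De} and \cite[Appendix A]{BLZZ}.

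For a large finite set $S$ of places, let $\mathcal H^S$ be the spherical Hecke algebra of $G$ outside $S$, and put
\[
\cM^S=\bigl(\C\oplus C_c^\infty(\mathfrak h)^{\mathsf W}\bigr)\otimes\mathcal H^S.
\]
This commutative algebra acts on functions unramified outside $S$, by right convolution with compactly supported measures. It commutes with the action of $G$ at the places of $S$, and each $\mu\in\cM^S$ acts on $\sigma$ by a scalar $\mu(\sigma)$. We always take $S$ so large that the objects at hand are unramified outside $S$.

\begin{lemma}\label{L:mult}
Let $u_0$ be a non-exceptional integer. There is a finite sum $\mu_u=\sum_je^{c_ju}\nu_j$, with $c_j\in\R$, $\nu_j\in\cM^S$ and $\mu_{u_0}(\sigma)=1$, which has the following property. Let $\cF\in\cT([G^0]_P)$ be left invariant under the norm one ideles in a factor $\GL(1)$ of $M$. Let $\mathsf l(c)$ be left translation by an idele of norm $e^c$ in that factor, normalized by $\delta_P^{-1/2}$. Then, for either sign,
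\[
p\sum_j\mathsf l(\pm c_j)\nu_j\cF=0.
\]
In particular, $\mu_up\cF=0$ if the factor acts on $\cF$ with exponent $\pm u$.
\end{lemma}
\begin{proof}
Fix a datum in $\fX$, an index $i$ for which $\tau_i$ is the trivial character, and a sign. Let $J(\lambda)$ be the representation induced from the datum twisted by $\lambda\in\C^l$. Its infinitesimal character is an injective affine function of $\lambda$ with real linear part. Choose an affine left inverse $r:\mathfrak h_\C^*\to\C^l$ with real linear part. Let $r_u(\Lambda)$ be $r(\Lambda)$ with the $i$-th coordinate replaced by $\pm u$.

Let $\Lambda_\sigma$ be the infinitesimal character of $\sigma$. As $u_0$ is not exceptional, none of the representations $J(r_{u_0}(\mathsf w\Lambda_\sigma))$, $\mathsf w\in\mathsf W$, has the family $c(\sigma)$. So some $T\in\mathcal H^S$ with $T(\sigma)=1$ vanishes on all of them. Let $T(\lambda)$ be its eigenvalue on $J(\lambda)$, choose $\gamma$ with $\hat\gamma(\Lambda_\sigma)=1$, and consider
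\[
\hat\gamma(\Lambda)\prod_{\mathsf w\in\mathsf W}\bigl(T-T(r_u(\mathsf w\Lambda))\bigr).
\]
The function $T(\lambda)$ is a finite combination of exponentials of real linear forms. Hence this expression has the form $\sum_je^{c_ju}\nu_j$ with $\nu_j\in\cM^S$. It equals $1$ on $\sigma$ when $u=u_0$, and it vanishes on $J(\lambda)$ when $\lambda_i=\pm u$. Let $\mu_u$ be the product of these expressions over the finitely many choices of datum, index and sign.

We test the constant term of $\sum_j\mathsf l(\pm c_j)\nu_j\cF$ along $P'\subset P$ against a cuspidal function $\xi$ of a type in $\fX$, with compact support modulo $M'(\A)^1$. The given $\GL(1)$ is a factor of $M'$, say the $i$-th. If $\tau_i$ is non-trivial, the result is zero by orthogonality. Otherwise we transpose the operator onto $\xi$. This multiplies the Mellin transform of $\xi$ at $\lambda\in\sqrt{-1}\,\R^l$ by the conjugate of the eigenvalue of $\mu_{\pm\lambda_i}$ on $J(\lambda)$, which is zero.
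\end{proof}

Call $\cF\in\cT([G])$ \emph{regularizable} if for every large $S$ there is a $\mu\in\cM^S$ such that $\mu(\sigma)=1$ and $\mu p\cF$ is tame. In this case we put
\[
\la\cF,f\ra^*=\la\mu p\cF,f\ra\qquad(f\in\sigma).
\]
The integral converges since $f\prec-\delta|x|$. If $\cF'$ is tame, then so is $\mu\cF'$, and $\la\mu\cF',f\ra=\mu(\sigma)\la\cF',f\ra$. So any two choices of $\mu$ give the same value as their product does, and the pairing is well defined. It is sesquilinear, and invariant under $(\mathfrak g,K_\infty)\times G(\A_f)$ because $S$ can be enlarged. It equals $\la\cF,f\ra$ if $\cF$ is a Schwartz function or if $\sigma$ is cuspidal.

\begin{lemma}\label{L:family}
Let $\cF(w)=\sum_{j\geq-d}\cF_jw^j$ be a meromorphic family in $\cT([G])$ near $w=0$. Suppose that for every large $S$ there is a holomorphic family $\mu(w)$ in a finite-dimensional subspace of $\cM^S$, with $\mu(0)(\sigma)\neq0$, such that for every $\epsilon>0$ we have $w^d\mu(w)p\cF(w)\prec\epsilon|x|$ uniformly on some disc about $0$. Then the $\cF_j$ are regularizable, and
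\[
\la\mu(w)p\cF(w),f\ra=\mu(w)(\sigma)\sum_j\la\cF_j,f\ra^*w^j.
\]
\end{lemma}
\begin{proof}
By Cauchy's formula the Laurent coefficients of $\mu(w)p\cF(w)$ are tame, and taking them commutes with pairing against $f$. Induction on $j$ shows that $\mu(0)^{j+d+1}p\cF_j$ is tame. The formula follows by comparing coefficients.
\end{proof}

\subsection{Some technical lemmas on the theta kernel}

Let $(X,W)$ have level $t$, and let $(x,y)$ be a point of the chamber of $G^0\times H_n$. For $u\geq0$ put
\[
\ell(u)=t+\dim X_{>u}-\dim W_{>u}.
\]
The point $(x,y)$ grades $\mathbb W=X\otimes W$. The kernel $\theta_\phi$ is the restriction of the theta function of the metaplectic group of $\mathbb W$. The constant term of the latter along the parabolic subgroup defined by $(x,y)$ is, on the Levi factor, $|\det_{\mathbb W_{>0}}|^{1/2}$ times a theta function of $\mathbb W_0$, up to a Weil index. We denote its restriction by $\theta_\phi^{x,y}$. Then $\theta_\phi\sim_{(x,y)}\theta_\phi^{x,y}$, and $e^{r(x,y)}$ acts on $\theta^{x,y}_\phi$ by $e^{r(\rho(x)+\rho(y)+\beta(x,y))}$, where
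\begin{equation}\label{E:beta}
\beta(x,y)=\frac12\int_0^\infty\bigl(\ell(u)(\ell(u)-1)-t(t-1)\bigr)\,du.
\end{equation}
To check this, we compare $\rho(x)+\rho(y)+\beta(x,y)$ with half the sum of the positive weights on $\mathbb W$. By piecewise linearity we may assume that $x$ has $i$ positive weights and $y$ has $j$, all equal to $1$. Both numbers are then $in+jm/2-ij$.

\begin{lemma}\label{L:kill}
Let $u_0$ be non-exceptional, and let $D=\mu_{u_0}p$ be given by Lemma \ref{L:mult}. Then $D\theta_\phi^{x,y}=0$ in each of the following cases.
\begin{enumerate}
\item For $j=u_0$ or $j=-u_0$, there are $u_1>u_2\geq0$ with $\ell(u_1)\leq j<\ell(u_2)$.
\item We have $u_0>b$ and $\ell(0)\leq-u_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
On the Levi factor, $\theta^{x,y}_\phi$ is a theta function for the product of the dual pair $(\OO(X_0),\Sp(W_0))$ and the dual pairs $(\GL(X_u),\GL(W_u))$, $u>0$. The first has level $\ell(0)$. The others act on functions on $\Hom(X_u,W_u)$, with $a\in\GL(X_u)$ acting by
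\[
\phi(Z)\mapsto|\det a|^{\,n-\dim W_{>u}}\phi(Za).
\]
By the level of such a pair we mean the exponent of the first $\GL(1)\subset\GL(X_u)$ on the term $Z=0$. It equals $\ell(u)$.

Let $P\subset P_x$ belong to a datum in $\fX$. It stabilizes an isotropic flag that refines the one defined by $x$. We compute the constant term along $P$ one step of this flag at a time, as in \cite{Ra2}. Let $Y$ be the first step inside $X_u$. The constant term along the stabilizer of $Y$ is a sum over the rational $Z\in\Hom(Y,W_u)$, where $ZY$ must be isotropic if $u=0$. The term of $Z$ is a theta function for
\[
(X_u/Y,\ W_u/ZY)\quad\text{if }u>0,\qquad (Y^\perp/Y,\ (ZY)^\perp/ZY)\quad\text{if }u=0,
\]
and the level of this pair is $\ell(u)+\dim\ker Z$. The sum of the terms with a given kernel $Y'$ is invariant under the adelic unipotent elements $a\in\GL(Y)$ with $(a-1)Y\subset Y'$. So if $\dim Y>1$, the non-injective $Z$ contribute a function orthogonal to the cusp forms on $\GL(Y)$, and we discard them. Two kinds of step remain.
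\begin{itemize}
\item The map $Z$ is injective, and the level is unchanged.
\item We have $\dim Y=1$ and $Z=0$. Then $\GL(Y)$ acts with exponent equal to the current level, and the level increases by one.
\end{itemize}

Continue through the flag, and group the terms according to the kind of each step. Each group lies in $\cT([G^0]_P)$. For $u>0$, at least $\dim X_u-\dim W_u$ steps inside $X_u$ are of the second kind, and their exponents are $\ell(u),\ell(u)+1,\dots$. So in case (1), some factor $\GL(1)$ acts on each group with exponent $j$.

In case (2), the steps inside $X_0$ start at a level $\leq-u_0$. Unless the group is orthogonal to $\sigma'$, they end at a level $\geq-b>-u_0$, so the exponent $-u_0$ occurs. In both cases Lemma \ref{L:mult} shows that the constant term of $\mu_{u_0}\theta^{x,y}_\phi$ along $P$ has no component of the given type.
\end{proof}

\begin{lemma}\label{L:estimate}
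Let $t$ be non-exceptional and $D=\mu_tp$.
\begin{enumerate}
\item At level $t$, the function $D\theta_\phi(g,h)$ is rapidly decreasing in $g$, with bounds polynomial in $\|h\|$.
\item Let $t>b$. At the levels $t$ and $1-t$, we have $D\theta_\phi^{x,y}=0$ unless $1-t\leq\ell(u)\leq t$ for all $u$, and $D\theta_\phi$ is tame on $G\times H_n$.
\item Let $t>b$. At level $1-t$ we have $D\theta_\phi\prec A(|x|-|y|)$ for every $A>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{L:p}(1), $D\theta_\phi\sim_{(x,y)}D\theta_\phi^{x,y}$, so we can use Lemma \ref{L:ray}. In (1) we take $y=0$ and regard $h$ as a parameter. For $x\neq0$ we have $\ell(0)>t$, so $D\theta_\phi^{x,0}=0$.

In (2), $\ell(u)$ lies in $[1-t,t]$ for large $u$. If it ever exceeds $t$, case (1) of Lemma \ref{L:kill} applies with $j=t$. If it is ever $\leq-t$, then either case (1) applies with $j=-t$, or case (2) applies. On the remaining rays $\beta\leq0$ by \eqref{E:beta}. At level $1-t$ these rays satisfy $|x|\geq|y|$, which gives (3).
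\end{proof}

\subsection{The lifts and the tower property}

Whenever the functions $\theta_\phi(\cdot,h)$, $\phi\in\omega_n$, are regularizable, we put
\[
\theta_n(\phi,f)(h)=\la\theta_\phi(\cdot,h),f\ra^*.
\]
By Lemma \ref{L:estimate} this applies at all non-exceptional levels, and also at the levels $1-t$ with $t>b$. The function $\theta_n(\phi,f)$ has moderate growth. It is an automorphic form, by the invariance of the pairing and the correspondence of infinitesimal characters \cite{Pr}. Invariance also shows that
\begin{equation}\label{E:local}
\theta_n(\phi,f)\neq0\quad\Longrightarrow\quad n\geq n(\sigma_v)\text{ for all }v.
\end{equation}

The Siegel operator $\Phi$ on automorphic forms on $H_{n+1}$ is defined as follows. Take the constant term along the parabolic subgroup with Levi factor $\GL(1)\times H_n$, then its generalized eigencomponent for the unnormalized character $\chi_X|\cdot|^{m/2}$ of $\GL(1)$, and restrict it to $H_n$. If the level of $n$ is not exceptional, $\Theta_n(\sigma)$ is the span of the $\theta_n(\phi,f)$. Otherwise we put $\Theta_n(\sigma)=\Phi\Theta_{n+1}(\sigma)$, by descending induction. For $n<0$ we put $\Theta_n(\sigma)=0$. The next result extends Rallis' tower property \cite{Ra2}.

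\begin{prop}\label{P:tower}
For all $n\geq0$ we have $\Theta_n(\sigma)=\Phi\Theta_{n+1}(\sigma)$. Moreover $\Theta_m(\sigma)\neq0$.
\end{prop}
\begin{proof}
Let $n$ and $n+k$, $k\geq1$, have non-exceptional levels $t$ and $t+k$. For the first assertion it suffices to prove that $\Phi^k\theta_{n+k}(\phi,f)=\theta_n(\phi(0,\cdot),f)$.

Let $Q\subset H_{n+k}$ have Levi factor $\GL(1)^k\times H_n$. The constant term $(\theta_\phi)_Q$ is a sum over the chains $0=Y_0\subset\dots\subset Y_k=Y$ of isotropic subspaces of $X$ with $\dim Y_i/Y_{i-1}\leq1$. The term of a chain is
\[
T_{Y_\bullet}(g,h)=\sum_{z_1,\dots,z_k,z}\int\omega_{n+k}(g,h)\phi(z_1+z_1',\dots,z_k+z_k',z+z')\,dz_1'\cdots dz_k'\,dz'.
\]
Here $z_i$ runs over the generators of $Y_i/Y_{i-1}$, with $z_i=0$ if this space is zero, and $z$ runs over $(Y^\perp/Y)^n$. The integration is over $z_i'\in Y_{i-1}(\A)$ and $z'\in Y(\A)^n$. Let $T_0$ be the term with $Y=0$. It is a theta function of level $t$, on which each $\GL(1)$ acts by $\chi_X|\cdot|^{m/2}$.

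Normalize left translation by the last factor $\GL(1)$ of $Q$ by dividing by $\chi_X|\cdot|^{m/2}$. Let $\mathsf a$ be the average of these translations over the norm one idele classes, and let $\mathsf l'(c)$ be translation by the positive archimedean idele of norm $e^c$. Put $j=\dim Y$.

If $Y_k=Y_{k-1}\ne0$, then $\mathsf l'(c)$ acts on $T_{Y_\bullet}$ by $e^{-jc}$. Suppose instead that $Y_k\neq Y_{k-1}$. The function $T_{Y_\bullet}(\cdot,h)$ lies in $\cT([G^0]_P)$, where $P$ is the stabilizer of the chain. Let $\mathsf l$ refer to the factor $\GL(Y_k/Y_{k-1})$. Translating by an idele $a$ in both variables multiplies $T_{Y_\bullet}$ by $\chi_X(a)|a|^{m/2+n-(j-1)}$, while $\delta_P^{1/2}(a)=|a|^{m/2-j}$. Hence $\mathsf l(c)=e^{ct}\mathsf l'(-c)$ on $T_{Y_\bullet}$, and $\mathsf aT_{Y_\bullet}$ is invariant under the norm one ideles of $\GL(Y_k/Y_{k-1})$.

Take $\sum_ie^{c_iu}\nu_i$ from Lemma \ref{L:mult} with $u_0=t$, and put
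\[
\mathcal D=\mathsf a\cdot\prod_{j=1}^k\bigl(\mathsf l'(1)-e^{-j}\bigr)\cdot\sum_ie^{c_it}\,\mathsf l'(-c_i)\nu_i.
\]
Lemmas \ref{L:mult} and \ref{L:p}(2) give $p\mathcal D((\theta_\phi)_Q-T_0)=0$. Both $(\theta_\phi)_Q$ and $T_0$ are regularizable. So $\theta_{n+k}(\phi,f)_Q-\la T_0,f\ra^*$ is killed by the operator obtained from $\mathcal D$ on replacing $\nu_i$ by $\nu_i(\sigma)$. On the generalized eigenspace of $\chi_X|\cdot|^{m/2}$, the only eigenvalue of that operator is $\prod_j(1-e^{-j})\neq0$. So the difference has no component in this eigenspace, and the formula for $\Phi^k$ follows.

Finally let $n=m$, whose level is not exceptional, and let $z_0\in X(F)^m$ be a basis. The Fourier coefficient of $\theta_\phi$ attached to the Gram matrix of $z_0$ is $\sum_{\gamma\in G(F)}\phi(g^{-1}\gamma z_0)$, a Schwartz function on $[G]$. So the same coefficient of $\theta_m(\phi,f)$ is $\int_{G(\A)}\phi(g^{-1}z_0)\overline{f(g)}\,dg$. As $g\mapsto g^{-1}z_0$ is a closed embedding, this is non-zero for suitable $\phi$.
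\end{proof}

\begin{prop}\label{P:square}
Let $t>b$, $n=\frac m2+t-1$ and $n'=\frac m2-t$.
\begin{enumerate}
\item If $n'\geq0$, then $\Theta_{n'}(\sigma)$ is spanned by the forms $\theta_{n'}(\phi,f)$, and these are square-integrable.
\item If $\Theta_{n'}(\sigma)=0$, then $\Theta_n(\sigma)$ is square-integrable.
\end{enumerate}
\end{prop}
\begin{proof}
Let $D=\mu_tp$ and $f\prec-\delta|x|$. Lemma \ref{L:estimate}(3) with $A=\delta/2$ shows that the $\theta_{n'}(\phi,f)$ are square-integrable.

Now let $\phi\in\omega_n$, and let $y=(1,\dots,1,0,\dots,0)$ with $k\geq1$ ones. By \eqref{E:beta}, $\beta(0,y)=k(k+1-2t)/2$. This is at most $-1$ for $k<2t-1$, and zero for $k=2t-1$. For $k\geq2t$ we have $D\theta_\phi^{0,y}=0$. So as $r\to\infty$, the function $e^{-r\rho(y)}D\theta_\phi(g,e^{ry}h)$ tends to $0$ if $k\neq2t-1$. If $k=2t-1$ it tends to
\[
D\theta_\phi^{0,y}(g,h)=D\theta_{I(h\phi)}(g,1),
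\]
which has level $1-t$. In either case the difference $\Delta_r$ between the function and its limit satisfies, for $g$ and $h$ in compact sets,
\[
|\Delta_r(e^xg)|\ll e^{-r+N|x|}\qquad\text{and}\qquad|\Delta_r(e^xg)|\ll_\epsilon e^{\rho(x)+\epsilon|x|+\epsilon r}.
\]
The first bound comes from $\sim_{(0,y)}$ and the second from Lemma \ref{L:estimate}(2). Take their geometric mean with weights $\alpha$ and $1-\alpha$, where $\alpha N<\delta/4$ and $\epsilon<\min(\alpha,\delta/4)$. It shows that $\la\Delta_r,f\ra\to0$. Therefore
\[
\lim_{r\to\infty}e^{-r\rho(y)}\theta_n(\phi,f)(e^{ry}h)=
\begin{cases}\la\theta_\phi^{0,y}(\cdot,h),f\ra^*&\text{if }k=2t-1,\\0&\text{otherwise.}\end{cases}
\]

The same limit holds for the constant term along $P_y$, which is an exponential polynomial in $r$. So all its normalized exponents have negative real part, except for the exponent $0$ when $k=2t-1$, whose component is the displayed limit. The operator $\Phi^{2t-1}$ sees only that component, and $\GL(2t-1)$ acts on it by $\chi_X|\det|^{m/2}$. Thus
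\[
\Phi^{2t-1}\theta_n(\phi,f)=\theta_{n'}(I\phi,f).
\]
Since $I$ is onto, Proposition \ref{P:tower} gives (1). If $\Theta_{n'}(\sigma)=0$, the component of exponent $0$ vanishes, and (2) follows.
\end{proof}

\section{The inner product formula}\label{S:inner}

In this section we prove Theorem \ref{T:inner}, and $t,n,n',s_0$ are as in that theorem.

For a place $v\notin S$ at which $X$ is split, let $z^G(u)$ and $z^H(u)$ be the spherical Hecke operators of $G(F_v)$ and $H_n(F_v)$ with Satake transform
\[
\prod_i(1-q_v^{-u}\alpha_i)(1-q_v^{-u}\alpha_i^{-1}).
\]
Each kills the spherical functions on $[\mathcal G]_P$ on which some factor $\GL(1,F_v)$ acts with exponent $\pm u$. Each is symmetric for the bilinear pairing. On the spherical vectors of $\omega_n$, the unramified correspondence \cite{Ho, Ra1} gives
\begin{equation}\label{E:Hecke}
z^H(u)=\prod_{j=1}^{t-1}(1-q_v^{j-u})(1-q_v^{-j-u})\cdot z^G(u).
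\end{equation}

\subsection{Known results on the doubled group}

Let $\mathbb G=\OO(X\oplus X^-)\supset G\times G$, where $X^-$ is $X$ with the opposite form. The Weil representation of $\mathbb G\times H_k$ restricts to $\omega_k\otimes\overline\omega_k$. For $\phi\in\omega_n\otimes\overline\omega_n$, let $\Psi_s$ be the standard section, induced from the character $|\det|^s$ of the stabilizer of the diagonal, whose value at $s_0$ is the Siegel--Weil section of $\phi$. Its Eisenstein series has an expansion
\[
A(s,\phi)=\sum_{j\geq-1}A_j(\phi)(s-s_0)^j.
\]

For $k=n$ or $n'$, let $E_k(w)$ be the spherical Siegel Eisenstein series on $H_k$ induced from $|\det|^{w+(k+1)/2}$, scaled to have residue $1$ at $w=0$. We put $E_0(w)=1/w$. For $\phi\in\omega_k\otimes\overline\omega_k$ the regularized theta integral is
\[
B^k(w,\phi)=\frac1{P(w)}\int_{[H_k]}(z\theta_\phi)(\cdot,h)E_k(w,h)\,dh=\sum_jB_j^k(\phi)w^j.
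\]
Here $z$ is a Hecke operator or a central differential operator on $H_k$ which makes $\theta_\phi$ rapidly decreasing in $h$, and $P(w)\not\equiv0$ is its eigenvalue on $E_k(w)$. Any two such operators commute, so $B^k$ does not depend on $z$.

The first and second term identities of the Siegel--Weil formula \cite[Theorem 1.1 and Section 7]{GQT} say that for $\phi\in\omega_n\otimes\overline\omega_n$,
\begin{align}
A_{-1}(\phi)&=c_1B^{n'}_{-1}(\phi'),\label{E:first}\\
A_0(\phi)&=c_2B^n_{-1}(\phi)+c_3B_0^{n'}(\phi')+A_{-1}(\phi'').\label{E:second}
\end{align}
Here $c_1c_2\neq0$, the vector $\phi'=\int_{K_n}(I\otimes\overline I)(k\phi)\,dk$ is given by Ikeda's map, and $\phi''$ is some element of $\omega_n\otimes\overline\omega_n$. For $n'=0$, \eqref{E:first} is the evaluation of the constant residue at the edge of the region of convergence.

The doubling zeta integral is defined for $\Re s\gg0$ by
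\begin{equation}\label{E:Z}
Z(s,\phi,f_1,f_2)=\int_{G(\A)}\Psi_s(g,1)\la f_2,\sigma(g)f_1\ra\,dg.
\end{equation}
For factorizable data it equals $L(s+\frac12,\sigma)\prod_vZ_v^*(s)$, where $Z_v^*(s)=\prod_{j=1}^{m/2}\zeta_v(2s+2j-1)^{-1}$ for almost all $v$. Each $Z_v^*$ is holomorphic at $s_0$, and $Z_v^*(s_0)\neq0$ for some $\phi_v,f_{1,v},f_{2,v}$ if and only if $n\geq n(\sigma_v)$. These are local statements; see \cite{Y} and \cite[Proposition 11.6]{GQT}. For orthogonal groups they hold at all places.

We also need the shape of the constant terms of a Siegel Eisenstein series $E$ induced from $|\det|^s$ on a split group of rank $N$. Consider a flag of isotropic subspaces ending in dimension $k$, with $k<N$ in the orthogonal case. For generic $s$, the constant term formula \cite[II.1.7]{MW} writes the constant term along its stabilizer as $\sum_{a=0}^kE^{(a)}$. On the general linear factors of the Levi subgroup, $E^{(a)}$ is concentrated on the Borel subgroup. Its constant term there is a sum of eigenfunctions of $\GL(1)^k$, whose exponents are shuffles of
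\begin{equation}\label{E:strings}
(u_+,\dots,u_++a-1)\quad\text{and}\quad(u_-,\dots,u_-+k-a-1),\qquad u_\pm=\pm s-\tfrac{N-1}2.
\end{equation}

\subsection{Pairing the identities with $\sigma$}

We first pair the second variable with a Schwartz function. Fix $D=\mu_tp$, let $D^*$ be its adjoint, and let $\eta\in C_c^\infty([G])$. For a function $\mathcal E$ on $[\mathbb G]$ put
\[
\mathcal E^\eta(g)=\int_{[G]}\mathcal E(g,g_2)(D^*\eta)(g_2)\,dg_2.
\]
The functions $\eta$ and $D^*\eta$ have the same orthogonal projection $\eta_\sigma$ to $\sigma$. For $\phi=\phi_1\otimes\overline\phi_2$ we have
\begin{equation}\label{E:vartheta}
\theta_\phi^\eta(g,h)=\theta_{\phi_1}(g,h)\overline{\vartheta(h)},\qquad\text{where }\vartheta(h)=\la D\theta_{\phi_2}(\cdot,h),\eta\ra.
\end{equation}

\begin{lemma}\label{L:A}
The functions $A_j(\phi)^\eta$ are regularizable, and
\[
\sum_j\la A_j(\phi)^\eta,f\ra^*(s-s_0)^j=Z(s,\phi,f,\eta_\sigma).
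\]
\end{lemma}
\begin{proof}
Write $A(s)=A(s,\phi)$. Let $x\neq0$ have positive weights $x_1\geq\dots\geq x_k$. Taking the constant term on $\mathbb G$ gives $A(s)^\eta\sim_x\sum_a(A(s)^{(a)})^\eta$. Normalizing for $G$ instead of $\mathbb G$ adds $\frac m2$ to each exponent in \eqref{E:strings}, so that $u_\pm=\frac12\pm s$.

Take the family $\mu_u$ of Lemma \ref{L:mult} with $u_0=t$, for any large $S$, and put
\[
\mu(s)=\mu_{u_+}\,\mu_{u_-+2t-1}.
\]
Both indices equal $t$ at $s_0$. The operator $\mu(s)p$ kills the terms with $a\geq1$, and also the term with $a=0$ if $k\geq2t$. On the term that remains, $e^{x}$ has normalized exponent
\[
\sum_{j\leq k}(j-t)x_j-(s-s_0)\sum_{j\leq k}x_j.
\]
The first sum is $\leq0$ by partial summation, since $k\leq2t-1$. After multiplication by $s-s_0$, the vanishing and the transformation law extend from generic $s$ to all $s$ near $s_0$. By Lemma \ref{L:ray}, the hypothesis of Lemma \ref{L:family} holds.

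It remains to compute $\la\mu(s)pA(s)^\eta,f\ra$. The operator $z_s=z^G(u_+)z^G(u_-)$ kills all the terms $A(s)^{(a)}$. So $z_sA(s)^\eta$ is a meromorphic family of Schwartz functions, for $s\in\C$, and near $s_0$
\[
z_s(\sigma)\la\mu(s)pA(s)^\eta,f\ra=\mu(s)(\sigma)\la z_sA(s)^\eta,f\ra.
\]
For $\Re s\gg0$, the series $A(s)$ is a sum over the Lagrangian subspaces $\mathcal L$ of $X\oplus X^-$. Suppose that $\mathcal L$ contains a line $Y\subset X$. Then the term of $\mathcal L$ is invariant under the unipotent radical of the stabilizer of $Y$ in $G$, and $\GL(Y)$ acts on it with exponent $s+\frac12$. So it is killed by $z_s$. The other $\mathcal L$ are the graphs of the elements of $G(F)$, and their sum unfolds to
\[
\la z_sA(s)^\eta,f\ra=z_s(\sigma)Z(s,\phi,f,\eta_\sigma).
\]
Since $z_s(\sigma)\not\equiv0$, the lemma follows by analytic continuation.
\end{proof}

\begin{lemma}\label{L:B}
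Let $k=n'$ or $n$, let $\phi=\phi_1\otimes\overline\phi_2\in\omega_k\otimes\overline\omega_k$, and let $\vartheta$ be as in \eqref{E:vartheta}. The functions $B_j^k(\phi)^\eta$ are regularizable.
\begin{enumerate}
\item If $k=n'$, then $\sum_j\la B_j^{n'}(\phi)^\eta,f\ra^*w^j=\int_{[H_{n'}]}\theta_{n'}(\phi_1,f)\,\overline\vartheta\,E_{n'}(w)$.
\item If $k=n$ and $\theta_n(\phi_1,f)$ is square-integrable, then $\la B^n_{-1}(\phi)^\eta,f\ra^*=\la\theta_n(\phi_1,f),\vartheta\ra$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D_1=\mu_tp$ be formed with an arbitrary large set of places, and let it act in the first variable. The place $v$ is chosen outside this set.

(1). By Lemma \ref{L:estimate}(3), $\vartheta$ is rapidly decreasing. So $z$ can be moved onto the Eisenstein series, and $D_1B^{n'}(w,\phi)^\eta=\int D_1\theta_{\phi_1}\overline\vartheta E_{n'}(w)$. Since $D_1\theta_{\phi_1}$ is tame in both variables, Lemma \ref{L:family} and Fubini's theorem apply.

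(2). Here $\vartheta$ need not decay, and we proceed in four steps.

\emph{Step 1: removing the growth of $E_n(w)$.} Put
\[
z_w=z^H(\tfrac m2+1+w),\qquad\xi_w=z_w\bigl(\overline\vartheta E_n(w)\bigr).
\]
Let $y\neq0$ have positive weights $y_1\geq\dots\geq y_i$. Then $\vartheta\sim_y\vartheta^y=\la D\theta_{\phi_2}^{0,y},\eta\ra$. The group $\GL(i)$ acts on $\vartheta^y$ by $\chi_X|\det|^{m/2}$, and $\vartheta^y=0$ for $i\geq2t$ by Lemma \ref{L:estimate}(2). The exponents of $\overline{\vartheta^y}E_n(w)^{(a)}$ at $v$ are given by \eqref{E:strings} with $u_+=\frac m2+1+w$ and $u_-=1-t-w$. So $z_w$ kills all terms except $a=0$, on which $e^y$ has normalized exponent $\sum_j(j-t-w)y_j$. Lemma \ref{L:ray} gives
\begin{equation}\label{E:xi}
w\,\xi_w\prec-\Re(w)\sum_jy_j,\qquad\text{uniformly for small }w.
\end{equation}

\emph{Step 2: a convergent integral for $B^n$.} Let $\nu(w)$ be the Hecke operator of $G$ which matches $z_w$ under \eqref{E:Hecke}. The bound on the Satake parameters of $\sigma$ shows that $\nu(0)(\sigma)\neq0$. We claim that for small $w$ with $\Re w>0$,
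\begin{equation}\label{E:moved}
\nu(w)D_1B^n(w,\phi)^\eta(g)=\int_{[H_n]}D_1\theta_{\phi_1}(g,h)\,\xi_w(h)\,dh.
\end{equation}
Fix $g$ and put $U=D_1\theta_{\phi_1}(g,\cdot)$. Let $\theta_0(h)=\sum_{\zeta\in W(F)}\phi_0(h^{-1}\zeta)$, where $\phi_0$ is the standard non-negative $K_n$-invariant Schwartz function with $\phi_0(0)=1$. Then $\theta_0\geq1$. By Poisson summation, $\theta_0\sim_y\theta_0^y$ for a function $\theta_0^y(h)\gg\|h\|^{-N}$ on which $\GL(i)$ acts by $|\det|$, and $\theta_0$ grows at least like a positive power of $\|h\|$ on a Siegel set. For $\Re\alpha\gg0$ the symmetry of the Hecke operators therefore gives
\begin{equation}\label{E:alpha}
\int z^H(m-n-\alpha)\bigl(z_w(U\theta_0^{-\alpha})\,\overline\vartheta\bigr)E_n(w)=P_\alpha(w)\int U\theta_0^{-\alpha}\,\xi_w,
\end{equation}
where $P_\alpha(w)$ is the eigenvalue of $z^H(m-n-\alpha)$ on $E_n(w)$.

Along $y$, the function $z_w(U\theta_0^{-\alpha})\overline\vartheta$ is asymptotic to one on which $\GL(i)$ acts by $|\det|^{m-\alpha}$. The first $\GL(1)$ acts on the latter with exponent $m-n-\alpha$. So the integrand on the left of \eqref{E:alpha} is rapidly decreasing, and the left side is entire in $\alpha$. The right side is holomorphic for $\Re\alpha>0$ and continuous for $\Re\alpha\geq0$, by \eqref{E:xi} and the tameness of $U$. Hence \eqref{E:alpha} holds at $\alpha=0$. This is \eqref{E:moved} with $z=z^H(m-n)$, because the integral defining $B^n(w,\phi)^\eta$ converges in $\cT([G])$ and so commutes with $\nu(w)D_1$.

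\emph{Step 3: continuing the estimate to $w=0$.} Choose $d$ and $R$ so that $w^dB^n(w,\phi)$ is holomorphic for $|w|\leq R$. For $g$ in a compact set, the function
\[
w\mapsto e^{-\rho(x)}w^d\nu(w)D_1B^n(w,\phi)^\eta(e^xg)
\]
is $O(e^{N|x|})$ on this disc. By \eqref{E:moved}, \eqref{E:xi} and Lemma \ref{L:estimate}(2), it is $O_{\delta,\epsilon}(e^{\epsilon|x|})$ where $\Re w\geq\delta>0$. In the region $\{|w|<R,\ \Re w<\delta\}$, the harmonic measure of the circular boundary at the points $|w|<\delta$ tends to $0$ with $\delta$. For $\delta$ small in terms of $\epsilon$, the two-constants theorem therefore bounds the function by $O(e^{2\epsilon|x|})$ on $|w|<\delta$. So Lemma \ref{L:family} applies, and the $B_j^n(\phi)^\eta$ are regularizable.

\emph{Step 4: the residue.} Pair \eqref{E:moved} with $f$. The double integral converges absolutely for $\Re w>0$, so
\[
\nu(w)(\sigma)\sum_j\la B_j^n(\phi)^\eta,f\ra^*w^j=\int_{[H_n]}\theta_n(\phi_1,f)\,\xi_w.
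\]
Multiply by $w$ and let $w\to0$. As $\theta_n(\phi_1,f)$ is a square-integrable automorphic form, \eqref{E:xi} justifies dominated convergence. The right side tends to
\[
\int\theta_n(\phi_1,f)\,z_0\overline\vartheta=\nu(0)(\sigma)\la\theta_n(\phi_1,f),\vartheta\ra.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:inner}]
The assertions on square-integrability are in Proposition \ref{P:square}. Let $\phi=\phi_1\otimes\overline\phi_2$, and choose $S$ so that $\phi,\phi',\phi'',f_1,f_2$ are unramified outside $S$. Let $\eta$ run through products of $f_2$ with $K$-invariant cut-off functions increasing to $1$. Then $\eta_\sigma\to f_2$ inside a finite-dimensional subspace of $\sigma$. By Lemma \ref{L:estimate}(2), the functions $\vartheta$ of \eqref{E:vartheta} are uniformly tame and tend pointwise to the theta lift of $f_2$. So their products with a square-integrable automorphic form converge.

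Apply $\mathcal E\mapsto\la\mathcal E^\eta,f_1\ra^*$ to \eqref{E:first}. Lemmas \ref{L:A} and \ref{L:B}(1) give (1) in the limit.

Now suppose that $\Theta_{n'}(\sigma)=0$. By Proposition \ref{P:square}(1) and Lemma \ref{L:B}(1), this linear form kills every $B_j^{n'}$. By \eqref{E:first} it then kills $A_{-1}(\phi)$ and $A_{-1}(\phi'')$. Applying it to \eqref{E:second}, we find that $Z(s,\phi,f_1,\eta_\sigma)$ is holomorphic at $s_0$, with value $c_2\la\theta_n(\phi_1,f_1),\vartheta\ra$. In the limit this is (2).
\end{proof}

\section{Proof of Theorem \ref{T:main} and \ref{T:equal}}\label{S:proof}

In this section we write $\Theta^t$ for the lift of $\sigma$ at level $t$. Theorem \ref{T:inner}, together with the local results quoted after \eqref{E:Z}, has two consequences for $b<t\leq\frac m2$.
\begin{enumerate}
\item[(I)] If $\Theta^{1-t}\neq0$, then $L(s,\sigma)$ has a pole at $t$.
\item[(II)] Suppose that $\Theta^{1-t}=0$ and that all local lifts at level $t$ are non-zero. Then $L(s,\sigma)$ is holomorphic at $t$, and $L(t,\sigma)\neq0$ if and only if $\Theta^t\neq0$.
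\end{enumerate}
These say nothing about the levels $-b<t\leq b$. The next lemma shows that the first occurrence avoids them, and the level $b+1$ as well. Its proof transports Arthur parameters through lifts of large rank, as Gan and Ichino do in \cite{GI}.

\begin{lemma}\label{L:gap}
If $b\geq1$ and $\Theta^{-b}=0$, then $\Theta^{b+1}=0$.
\end{lemma}
\begin{proof}
Let $\pi$ be an irreducible square-integrable automorphic representation of a symplectic group. By \cite[Theorem 1.5.2]{Ar}, whose proof is completed by \cite{AGIKMS, HD}, the family $c(\pi)$ is that of a sum $\boxplus_i\,\varrho_i\boxtimes S_{d_i}$, where the $\varrho_i$ are unitary cuspidal and the pairs $(\varrho_i,d_i)$ are distinct. Here $\varrho\boxtimes S_d$ is the sum of the $\varrho|\cdot|^{(d+1)/2-i}$, $1\leq i\leq d$.

If a family $c$ is an integral combination of families of cuspidal representations, let $a_j(c)$ be the coefficient of $|\cdot|^j$ in it. For an integer $j\geq0$, the difference $a_j-a_{j+1}$ for $\chi_Xc(\pi)$ is the multiplicity of $\chi_X\boxtimes S_{2j+1}$. Thus
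\begin{equation}\label{E:Arthur}
0\leq a_j(\chi_Xc(\pi))-a_{j+1}(\chi_Xc(\pi))\leq1.
\end{equation}
If $\pi$ occurs in a square-integrable lift of $\sigma$ at level $t$, given by theta integrals, then by \cite{Ra1}
\begin{equation}\label{E:unram}
\chi_Xc(\pi)=\begin{cases}c(\sigma)+\sum_{|j|<t}c(|\cdot|^j)&\text{if }t\geq1,\\ c(\sigma)-\sum_{|j|\leq-t}c(|\cdot|^j)&\text{if }t\leq0.\end{cases}
\end{equation}

Suppose that $\Theta^{b+1}\neq0$. By Propositions \ref{P:tower} and \ref{P:square}, $\Theta^{j+1}$ is non-zero and square-integrable for every $j\geq b$. So $a_j(c(\sigma))$ is defined, and \eqref{E:Arthur} and \eqref{E:unram} with $t=j+1$ give $a_j(c(\sigma))\leq a_{j+1}(c(\sigma))$ for $j\geq b$. These numbers vanish for large $j$, so $a_b(c(\sigma))\leq0$.

Next take a datum in $\fX$. We claim that $a_b(c(\sigma'))\geq0$. We may assume that $X'\neq0$. Then $c(\sigma')=c(\sigma^+)$ for a cuspidal representation $\sigma^+$ of $\OO(X',\A)$ lying above $\sigma'$. For large $t$ the lift of $\sigma^+$ at level $t$ is non-zero and square-integrable, by the same two propositions. Hence \eqref{E:Arthur} and \eqref{E:unram}, applied to $\sigma^+$, give $a_b(c(\sigma'))\geq a_{t-1}(c(\sigma'))=0$.

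Since $b\geq1$ is minimal, there are two possibilities. If $b$ is exceptional, then \eqref{E:support} and the claim give $a_b(c(\sigma))\geq1$. Otherwise some $\sigma'$ is not orthogonal to the theta functions of level $-b$, and we can choose $\sigma^+$ with a non-zero lift at that level. The first non-zero lift of $\sigma^+$ is cuspidal \cite{Ra2} and has level $\leq-b$. So $a_b(c(\sigma'))\geq1$ by \eqref{E:unram}, and again $a_b(c(\sigma))\geq1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Proposition \ref{P:tower} there is a $t_1$ with $1-\frac m2\leq t_1\leq\frac m2+1$ such that $\Theta^t\neq0$ exactly for $t\geq t_1$. By Lemma \ref{L:gap}, one of the following holds:
\[
t_1\leq-b;\qquad t_1=1\text{ and }b=0;\qquad t_1\geq b+2.
\]
In each case Proposition \ref{P:square} shows that $\Theta^{t_1}$ is square-integrable and spanned by regularized theta integrals. Let $t_{\mathrm{loc}}$ and $t_L$ be the levels of $\max_vn(\sigma_v)$ and $n_L(\sigma)$. By \eqref{E:local}, $t_{\mathrm{loc}}\leq t_1$. We must show that $t_1=\max(t_{\mathrm{loc}},t_L)$.

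Suppose that $t_1\leq-b$. By (I), $L(s,\sigma)$ has a pole at $1-t_1$. For $1-t_1<t\leq\frac m2$ we have $\Theta^{1-t}=0$ and $\Theta^t\neq0$, so $L(t,\sigma)$ is finite and non-zero by (II). Thus $\kappa=1-t_1$ is a pole, and $t_L=1-\kappa=t_1$.

In the other two cases the lifts at all levels $\leq0$ vanish. By (II), $L(t,\sigma)$ is finite and non-zero for $t_1\leq t\leq\frac m2$. If $t_1=1$, then $\kappa$ does not exist and $t_L=1=t_1$.

Finally let $t_1\geq b+2$. Then $\kappa<t_1$ if it exists, so $t_L\leq t_1$, and we are done if $t_{\mathrm{loc}}=t_1$. If $t_{\mathrm{loc}}<t_1$, then (II) applies to $t=t_1-1$ and shows that $L(t_1-1,\sigma)=0$. Thus $\kappa=t_1-1$ is a zero, and $t_L=\kappa+1=t_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:equal}]
Condition (2) says that $n_L(\sigma)\leq\frac m2$, so the criterion is the case $n=\frac m2$ of Theorem \ref{T:main}. The local $L$-factors have no zeros, so every zero of $L(s,\sigma)$ is a zero of $L^S(s,\sigma)$.
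\end{proof}

\subsection{A remark on square-integrability}\label{S:remark}

The criterion does not extend to all automorphic representations. Take for $X$ the hyperbolic plane, which was excluded above because $\OO(X)$ has no discrete spectrum. Let $1+\lambda$ be a zero of the completed zeta function $\xi_F$, and let $\sigma$ be induced from the character $|\cdot|^\lambda$ of $\SO(X)=\GL(1)$. Then $\sigma$ is irreducible, and $L(s,\sigma)=\xi_F(s+\lambda)\xi_F(s-\lambda)$ vanishes at $s=1$. The operator $z^G(1)$ is non-zero on $\sigma$ and regularizes the theta integral for $n=1$. The lift consists of Eisenstein series on $\Sp(1)$ whose non-constant Fourier coefficients are given by Mellin transforms of the functions $a\mapsto\phi(a,a^{-1})$. These do not all vanish, so the lift is non-zero although condition (2) of Theorem \ref{T:equal} fails.

\end{document}
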